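# The spatial decay rates of generalized KdV solutions, and the sharp two-time uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $u_t+u_{xxx}+u^ku_x=0$ we characterize the continuous functions $a(t)$ that occur as the exact rate in the decay $e^{-a(t)x^{3/2}}$, $x\to+\infty$, of a solution or of a difference of two solutions. With $b=4/(27a^2)$, the conditions are that $b$ is convex, $b'\le1$, and $3bb''\ge2(1-b')(4-b')$. This gives the exact set of possible rates at two times. It also gives the optimal constant, endpoint included, in the uniqueness theorem of Escauriaza, Kenig, Ponce and Vega.

## 1. Introduction

Fix an integer $k\ge1$ and consider
$$u_t+u_{xxx}+u^ku_x=0,\qquad x\in\mathbb R,\quad 0\le t\le T. \tag{1}$$
A *solution* means a real solution given by the standard well-posedness theory. It lies in $C([0,T];H^1)$ [10, 11]; when $k=1$ we also allow $C([0,T];L^2)$ [3]. For $f\in L^2(\mathbb R)$ put
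$$A(f)=\sup\{a\ge0:\ e^{ax_+^{3/2}}f\in L^2\},\qquad B(f)=\frac4{27A(f)^2}\in[0,\infty].$$
Smaller $B$ means faster decay. The Airy kernel at time $t$ decays with $A=2/\sqrt{27t}$, that is, with $B=t$.

### Previous results

* Isaza, Linares and Ponce [8] proved a persistence theorem which, in terms of rates, reads $B(u(t))\le B(u(0))+4t$. They also treated differences of suitable solutions.
* For KdV, Isaza and León [7] improved the rate to $B(u(t))\le B(u(0))+t$ and showed that this bound is optimal.
* Escauriaza, Kenig, Ponce and Vega [4] proved a uniqueness theorem. In the form recorded in [8, Theorem B], there is an unspecified $c_0$ such that two solutions in $C([0,1];H^4\cap L^2(x^2dx))$ coincide if their difference is in $L^2(e^{c_0x_+^{3/2}}dx)$ at $t=0$ and $t=1$.
* Alvarez-Romero [1] used inverse scattering to prove uniqueness results for KdV and mKdV, with exponents larger than $3/2$.

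To my knowledge these are the best results available on this question. They leave open the best constant $c_0$, and how fast a nonzero solution can decay at a later time.

### New results

Call $b:[0,T]\to[0,\infty)$ **admissible** if it is convex, is continuous and positive on $(0,T]$, and satisfies
$$b'\le1,\qquad 3\,b\,b''\ge2(1-b')(4-b')\qquad\text{almost everywhere.} \tag{2}$$
Here $b'$ is the right derivative and $b''$ is its pointwise derivative.

**Theorem 1.**

(a) *Let $w=u_1-u_2$ be a difference of solutions with $w(0)\ne0$ and $A(w(0))>0$. Then $b(t)=B(w(t))$ is admissible.*

(b) *For every continuous admissible $b$ there is an $H^1$ solution $u$ with $B(u(t))=b(t)$ for all $t\in[0,T]$. If $b(0)>0$, it can be chosen so that $e^{A(u(t))x_+^{3/2}}u(t)\in L^2$ for all $t$.*

One may take $u_2=0$ in (a). No decay is assumed of $u_1$ and $u_2$ separately. The only feature of $b$ left undetermined is the size of a possible downward jump at $t=0$.

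Define
$$\Lambda(b_0,t)=\max_{0\le r\le1}\big\{4t\,r(1-r)-b_0r^3\big\}.$$

**Theorem 2.** *In the setting of Theorem 1(a),*
$$\Lambda(b(0),t)\le b(t)\le b(0)+t. \tag{3}$$
*Conversely, if $b_0\ge0$ and $\Lambda(b_0,T)\le b_T\le b_0+T$, some solution has $B(u(0))=b_0$ and $B(u(T))=b_T$.*

The upper bound in (3) is the Isaza–León rate. The lower bound and the description of all attainable pairs are new. Taking $r=1/2$ gives
$$t-\tfrac18b(0)\le b(t)\le t+b(0).$$
Thus for **every** nonzero $w(0)$ that vanishes for large $x$, we have exactly $A(w(t))=2/\sqrt{27t}$. For every pair of global solutions as in Theorem 1(a), $\sqrt t\,A(w(t))\to2/\sqrt{27}$.

**Theorem 3.** *Let $a_0,a_T>0$. The conditions*
$$e^{a_0x_+^{3/2}}(u_1-u_2)(0)\in L^2,\qquad e^{a_Tx_+^{3/2}}(u_1-u_2)(T)\in L^2$$
*force $u_1\equiv u_2$ for all pairs of solutions if and only if*
$$27\,T>\min_{0<r<1}\frac{a_T^{-2}+r^3a_0^{-2}}{r(1-r)}. \tag{4}$$
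*For $a_0=a_T=a$, this reads $27a^2T>\sqrt{9+6\sqrt3}$. In particular, [8, Theorem B] holds exactly for*
$$c_0>\frac{2\,(9+6\sqrt3)^{1/4}}{\sqrt{27}}=0.8077\ldots$$

### Methods and credit

We use Kato's exponentially weighted energy estimate [9]. The use of Carleman estimates for lower bounds follows [4]. The idea of seeking a differential inequality for the rate comes from the sharp Hardy theorem for Schrödinger evolutions [5]. We obtain the inequality in the viscosity sense, through a relaxed limit in the spirit of Barles and Perthame [2]. Section 5 uses the classical trigonometric convexity of indicator functions [12], which also appears in [1]. The construction of solutions rests on Hörmander's $\bar\partial$ theorem [6].

## 2. Preliminaries

Unmarked norms are $L^2$ norms, $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$, and $U(t)=e^{-t\partial_x^3}$. We use two standard facts from [3, 10, 11].

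**(W1)** Let $u$ be a solution, let $0\le s<T$, and let $\rho_n$ be standard mollifiers. For large $n$, the solution with data $\rho_n*u(s)$ at time $s$ lies in $C([s,T];H^\infty)$. It converges to $u$ in $C([s,T];L^2)\cap L^{4k}([s,T];L^\infty)$.

**(W2)** Let $\mathcal K$ consist of the $u\in C([0,T];H^1)$ with finite norm
$$\|u\|_{\mathcal K}=\|u\|_{L^\infty_tH^1}+\|u_{xx}\|_{L^\infty_xL^2_t}+\|u\|_{L^2_xL^\infty_t}+\|u_x\|_{L^4_tL^\infty_x}.$$
Then $\|U(t)v\|_{\mathcal K}\le C_T\|v\|_{H^1}$. The Minkowski and Hölder inequalities give
$$\Big\|\int_0^tU(t-s)f_x(s)\,ds\Big\|_{\mathcal K}\le C\|f\|_{L^2_tH^2},\qquad
\Big\|\prod_{j=0}^kv_j\Big\|_{L^2_tH^2}\le C\prod_{j=0}^k\|v_j\|_{\mathcal K}.$$
A solution in $\mathcal K$ of the integral form of (1) is the $H^1$ solution.

**Lemma 4.** *Let $f\in L^2$, $a>0$ and $b=4/(27a^2)$. If $\|e^{\beta x}f\|\le Ce^{b\beta^3}$ for all large $\beta$, then $e^{ax_+^{3/2}}f(x+2)\in L^2$. For every $f\in L^2$,*
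$$B(f)=\limsup_{\beta\to\infty}\beta^{-3}\log^+\|e^{\beta x}f\|. \tag{5}$$

*Proof.* For $\beta\ge0$ we have $\beta x\le ax_+^{3/2}+b\beta^3$, with equality at $x=3b\beta^2$. The inequality gives "$\ge$" in (5).

Under the hypothesis of the first assertion, the equality case gives $\|f\|_{L^2(R,\infty)}\le Ce^{-aR^{3/2}}$ for large $R$. Since
$$\sum_n e^{2a((n+1)^{3/2}-(n+2)^{3/2})}<\infty,$$
the first assertion follows. As $A$ is translation invariant, this also gives "$\le$" in (5). ∎

Let $w$ be as in Theorem 1(a). Then
$$w_t+w_{xxx}+(Vw)_x=0,\qquad V=\frac1{k+1}\sum_{j=0}^ku_1^ju_2^{k-j}\in L^4_tL^\infty_x. \tag{6}$$
For $T<t\le T+1$ put $w(t)=U(t-T)w(T)$ and $V=0$. Then (6) holds on $(0,T+1)$. We write $b(t)=B(w(t))$ on this larger interval.

**Lemma 5.** *For $0\le s<t\le T+1$ and $\beta\ge1$,*
$$\sup_{s\le t'\le t}\|e^{\beta x}w(t')\|+\|e^{\beta x}w_x\|_{L^2(\mathbb R\times(s,t))}\le e^{(t-s)\beta^3+C\beta}\|e^{\beta x}w(s)\|,$$
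*with $C$ independent of $\beta$. Consequently $b(t)-t$ is finite and nonincreasing.*

*Proof.* Assume that the right side is finite. By (W1) and weak lower semicontinuity, it suffices to treat smooth solutions, with $C$ depending only on $T$ and $\|V\|_{L^4L^\infty}$.

For $\varphi=e^{2\beta x}/(1+\delta e^{2\beta x})$,
$$\frac d{dt}\int\varphi w^2+3\int\varphi'w_x^2=\int\varphi'''w^2+2\int Vw(\varphi w)_x .$$
The last term equals $\int(V\varphi'-V_x\varphi)w^2$. Also $\varphi'\ge0$ and $|\varphi'|+|\varphi'''|\le C_\beta\varphi$, uniformly in $\delta>0$. By Gronwall's inequality and Fatou's lemma, $z=e^{\beta x}w$ lies in $L^\infty_tL^2\cap L^2_tH^1$.

We may therefore let $\delta\to0$ in the integrated identity. This yields
$$\frac d{dt}\|z\|^2+6\beta\|z_x\|^2=2\beta^3\|z\|^2+2\int Vz(z_x+\beta z).$$
Hence
$$\frac d{dt}\|z\|^2+\|z_x\|^2\le\big(2\beta^3+\|V\|_\infty^2+2\beta\|V\|_\infty\big)\|z\|^2.$$
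Gronwall's inequality and $e^{\beta x}w_x=z_x-\beta z$ give the estimate. The last assertion follows from (5). ∎

## 3. A local Carleman estimate

We use variables $(X,t)$, a small parameter $h>0$, and $D=h\partial_X$. For a smooth real $\phi$ with $\phi_X>0$, put
$$p=\phi_X,\qquad \sigma=\frac{\phi_t+p^3}{3p},\qquad
Q[\phi]=\phi_{tt}+6(p^2-\sigma)\phi_{Xt}+9(p^2+\sigma)^2\phi_{XX},$$
$$P=e^{\phi/h}(h\partial_t+D^3)e^{-\phi/h}=h\partial_t-\phi_t+(D-p)^3.$$

**Lemma 6.** *Suppose that $p>0$ and $Q[\phi]>0$ at $z_0$. There is a neighbourhood $\Omega_0$ of $z_0$ such that, for small $h$,*
$$\sum_{j\le2}\|D^jv\|\le Ch^{-1/2}\|Pv\|,\qquad
\sum_{j\le1}\|D^jv\|_{L^4_tL^2_X}\le Ch^{-5/8}\|Pv\|. \tag{7}$$
*This holds for all real $v$ compactly supported in $\Omega_0$ with $v,v_X,v_{XX},Pv\in L^2(\mathbb R^2)$.*

*Proof.* By mollification we may assume $v\in C_c^\infty$. Choose $\Omega_0$ small, so that $p,Q\ge c>0$ there. The symmetric and skew-symmetric parts of $P$ are
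$$S=-3DpD-p^3-\phi_t-h^2p_{XX},\qquad N=h\partial_t+D^3+3pDp,$$
where products denote compositions. Thus
$$\|Pv\|^2=\|Sv\|^2+\|Nv\|^2+\langle[S,N]v,v\rangle.$$
Since $p\ge c$ and $\|Dv\|^2\le\|v\|\|D^2v\|$, we have
$$M:=\sum_{j\le2}\|D^jv\|\le C(\|Sv\|+\|v\|).$$

Write $O_j$ for any polynomial in $D$ of degree at most $j$ whose coefficients are smooth in $(X,t)$ and polynomial in $h$. Put
$$s(\zeta)=-3p\zeta^2-p^3-\phi_t=-3p(\zeta^2+\sigma),\qquad n(\zeta)=\zeta^3+3p^2\zeta.$$
Leibniz's rule gives $[S,N]=h\,q(D)+h^2O_4$, where
$$q=s_\zeta n_X-s_Xn_\zeta-s_t=\phi_{tt}+6(p^2+\zeta^2)\phi_{Xt}+9(p^2-\zeta^2)^2\phi_{XX}.$$
At $\zeta^2=-\sigma$ we have $q=Q$, so the polynomial $s$ divides $q-Q$. Therefore
$$[S,N]=hQ+hO_2S+h^2O_4.$$
Integrating by parts,
$$\langle[S,N]v,v\rangle\ge ch\|v\|^2-Ch\|Sv\|M-Ch^2M^2.$$
For small $h$ it follows that
$$\|Pv\|^2\ge\tfrac12\|Sv\|^2+\|Nv\|^2+\tfrac c2h\|v\|^2.$$
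This proves the first estimate.

Next, $h\frac d{dt}\|v(t)\|^2=2\langle Nv(t),v(t)\rangle$, so
$$\sup_t\|v(t)\|^2\le2h^{-1}\|Nv\|\|v\|\le Ch^{-3/2}\|Pv\|^2.$$
Using $\|Dv(t)\|^2\le\|v(t)\|\|D^2v(t)\|$, we get
$$\int\big(\|v(t)\|^4+\|Dv(t)\|^4\big)dt\le M^2\sup_t\|v(t)\|^2\le Ch^{-5/2}\|Pv\|^4.\qquad∎$$

## 4. Proof of Theorem 1(a)

### A rate function

Set $W(x,t)=-\int_x^\infty w(y,t)\,dy$. By Young's inequality, $\|e^{\beta x}W(t)\|\le\beta^{-1}\|e^{\beta x}w(t)\|$. Moreover,
$$W_t+W_{xxx}+VW_x=0. \tag{8}$$
Indeed, by (6) the left side is a distribution independent of $x$. By Lemma 5, its pairing with a test function translated to $+\infty$ tends to zero.

Let $Y=(1+|V|)|W|+|W_x|+|W_{xx}|$. Lemmas 4 and 5 give
$$\|e^{\beta x}Y\|_{L^2(\mathbb R\times(s,t))}\le e^{(b(s)+t-s+o(1))\beta^3}\qquad(\beta\to\infty). \tag{9}$$
Write $f_R(X,t)=f(RX,t)$ and $h=R^{-3/2}$. For $z\in\mathbb R\times(0,T+1)$ define
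$$\Psi(z)=\sup_{\Omega}\ \liminf_{R\to\infty}\big(-h\log\|Y_R\|_{L^2(\Omega)}\big),$$
where $\Omega$ ranges over bounded neighbourhoods of $z$.

Let $b^*(t)=b(t-)$. The function $b^*(t)-t$ is nonincreasing and left-continuous, so $b^*$ is upper semicontinuous. Applying (9) on short time intervals with $\beta=\gamma R^{1/2}$ gives
$$\Psi(X,t)\ge\gamma X-b^*(t)\gamma^3\qquad\text{for all }\gamma>0.$$
Optimizing in $\gamma$,
$$\Psi\ge0\ \text{ everywhere},\qquad \Psi(X,t)\ge\frac{2X^{3/2}}{\sqrt{27\,b^*(t)}}\ \text{ for }X>0. \tag{10}$$
The last quotient is $+\infty$ when $b^*(t)=0$.

**Lemma 7.** *Suppose that $\phi_X>0$ and $Q[\phi]>0$ at $z_0$, and that $\phi<\Psi$ in a punctured neighbourhood of $z_0$. Then $\phi(z_0)<\Psi(z_0)$.*

*Proof.* Equation (8) becomes $LW_R=0$, where
$$L=h\partial_t+D^3+h^{2/3}V_RD.$$
Take a cutoff $\chi$ with small support and equal to $1$ near $z_0$. Let $v=e^{\phi/h}\chi W_R$. Then
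$$Pv=e^{\phi/h}[L,\chi]W_R-h^{2/3}V_R(D-p)v.$$
By Lemma 5, $v$ has the regularity required in Lemma 6.

The term $[L,\chi]W_R$ is bounded by $CY_R$. It is supported in the compact set $\operatorname{supp}\nabla\chi$, on which $\phi<\Psi$. By the definition of $\Psi$ and a finite covering, there is $\eta>0$ with $\|e^{\phi/h}[L,\chi]W_R\|\le Ce^{-\eta/h}$ for small $h$.

The norm $\|V_R\|_{L^4L^\infty}$ does not depend on $R$. Hence (7) gives
$$\|Pv\|\le Ce^{-\eta/h}+Ch^{2/3-5/8}\|Pv\|.$$
Since $2/3>5/8$, the last term can be absorbed. Using (7) again,
$$\|V_Rv\|+\sum_{j\le2}\|D^jv\|\le Ch^{-1}e^{-\eta/h}.$$
Take a neighbourhood $\Omega$ of $z_0$ on which $\chi=1$ and $\phi>\phi(z_0)-\eta/2$. Then
$$\|Y_R\|_{L^2(\Omega)}\le Ch^{-2}e^{-(\phi(z_0)+\eta/2)/h},$$
so $\Psi(z_0)\ge\phi(z_0)+\eta/2$. ∎

### Step 1: the viscosity inequality

Suppose that $g$ is smooth, $g\ge b^*$ near $t_0\in(0,T+1)$, and $g(t_0)=b^*(t_0)>0$. We claim that, at $t_0$,
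$$g'\le1,\qquad 3gg''\ge2(1-g')(4-g'). \tag{11}$$
For $t<t_0$ close to $t_0$ we have $g(t)-t\ge b^*(t)-t\ge g(t_0)-t_0$. This gives the first inequality.

For the second, take
$$\phi=\frac{2X^{3/2}}{\sqrt{27g(t)}}-(X-1)^4-(t-t_0)^4.$$
By (10), $\phi<\Psi$ in a punctured neighbourhood of $z_0=(1,t_0)$. At $z_0$ we have $p=(3g)^{-1/2}$ and
$$\phi_t=-g'p^3,\qquad \sigma=\frac{(1-g')p^2}3,\qquad \phi_{XX}=\frac1{6gp},$$
$$\phi_{Xt}=-\frac{g'p}{2g},\qquad \phi_{tt}=\Big(\frac{3g'^2}{2g}-g''\Big)p^3.$$
Therefore
$$Q[\phi]=p^3\Big(-g''+\frac{3g'^2}{2g}-\frac{g'(2+g')}g+\frac{(4-g')^2}{6g}\Big)
=\frac{p^3}{3g}\Big(2(1-g')(4-g')-3gg''\Big).$$

If the second inequality in (11) fails, Lemma 7 gives $\Psi(z_0)>a:=2/\sqrt{27b^*(t_0)}$. So there are $a'>a$ and $\delta>0$ such that
$$\|w\|_{L^2((R,R+1)\times(t_0-\delta,t_0))}\le e^{-a'R^{3/2}}\qquad\text{for all large }R.$$
Fix $a''\in(a,a')$. Summing over integers $R$ and using Fubini's theorem, we get $A(w(t))\ge a''$ for almost every $t\in(t_0-\delta,t_0)$. Hence
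$$b^*(t_0)\le\frac4{27a''^2}<b^*(t_0),$$
a contradiction. This proves (11).

### Step 2: convexity

Suppose that $b^*$ exceeds its chord $\ell$ somewhere on $[t_1,t_2]\subset(0,T+1)$. For small $\varepsilon>0$, the upper semicontinuous function $b^*-\ell-\varepsilon(t-t_1)(t_2-t)$ has a positive maximum $m$ at an interior point. There the function
$$g=\ell+\varepsilon(t-t_1)(t_2-t)+m$$
touches $b^*$ from above, with $g>0$ and $g''<0$. This contradicts (11).

So $b^*$ is convex, hence continuous, on $(0,T+1)$. The monotonicity of $b(t)-t$ then gives $b=b^*$ there. It also gives $b'\le1$ and $b(0)\ge b(0+)$, so $b$ is convex on $[0,T]$.

A convex function has a second-order Taylor expansion at almost every $t_0$. Apply (11) to the Taylor polynomial plus $\varepsilon(t-t_0)^2$, and let $\varepsilon\to0$. This proves (2) almost everywhere on $\{b>0\}$.

### Step 3: positivity

Suppose first that $b=0$ on an interval $(0,t_1)$, and let $t_0\in(0,t_1)$. Take
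$$\phi=X+X^2-(t-t_0)^2,\qquad z_0=(0,t_0).$$
At $z_0$ we have $p=1$, $\sigma=1/3$ and $Q=30$. Near $z_0$, (10) gives $\Psi=\infty$ for $X>0$, while $\phi<0\le\Psi$ for $X\le0$ except at $z_0$ itself.

By Lemma 7, $\Psi(z_0)>0$. Hence, for some $\delta>0$,
$$\|w\|_{L^2(\{|x|<\delta R,\ |t-t_0|<\delta\})}\to0\qquad(R\to\infty).$$
So $w(t_0)=0$. Letting $t_0\to0$ contradicts $w(0)\ne0$.

Consequently, if $b$ has a zero in $(0,T]$, there are $0<t_0<t_2$ with $b>0$ on $[t_0,t_2)$ and $b(t_2)=0$. On this interval convexity gives $b'<0$ and $b(t)\le C(t_2-t)$. By (2), $b''\ge8/(3b)$ almost everywhere there, so $\int_{t_0}^{t_2}b''=\infty$. But this integral is at most $-b'(t_0)<\infty$.

Thus $b>0$ on $(0,T]$, and $b$ is admissible. ∎

## 5. Admissible functions

Let $b$ be admissible and continuous on $[0,T]$. For $|\theta|<\pi/2$ put
$$\ell_\theta(t)=b(t)-(1-3\tan^2\theta)\,t,$$
$$H(\theta)=\cos^3\theta\,\min_{[0,T]}\ell_\theta=\min_{0\le t\le T}\big(b(t)\cos^3\theta-t\cos3\theta\big).$$
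Define a nonincreasing function $\vartheta:(0,T)\to[0,\pi/2)$ by $b'=1-3\tan^2\vartheta$. By convexity, $t$ minimizes $\ell_{\vartheta(t)}$. Where $\vartheta>0$, the second inequality in (2) is equivalent to
$$-(\log\sin\vartheta)'\ge1/b. \tag{12}$$

**Lemma 8.** *$H$ is $C^1$, and $H''+9H\ge0$ in distributions on $(-\pi/2,\pi/2)$.*

*Proof.* Let $0<\theta_1\le\theta_2<\pi/2$, and let $t_i$ minimize $\ell_{\theta_i}$. If $\theta_1<\theta_2$, then $t_2\le t_1$. If $\theta_1=\theta_2$, label the points so that this holds.

Since $\ell_\theta'=3(\tan^2\theta-\tan^2\vartheta)$, we have $\theta_1\le\vartheta\le\theta_2$ on $(t_2,t_1)$. By (12) and the monotonicity of $\vartheta$,
$$\int_{t_2}^{t_1}\frac{dt}{b(t)}\le\log\frac{\sin\theta_2}{\sin\theta_1}.$$
Hence the minimizer $t(\theta)$ is unique and locally Lipschitz on $(0,\pi/2)$. It satisfies $-t'(\theta)\le b(t(\theta))\cot\theta$ almost everywhere.

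Because the minimizer is unique, we may differentiate the minimum:
$$H'=-3b(t(\theta))\cos^2\theta\sin\theta+3t(\theta)\sin3\theta=-3H\tan\theta+6t(\theta)\sin\theta.$$
This function is locally Lipschitz on $(0,\pi/2)$. Differentiating again,
$$H''+9H=6\big(b(t(\theta))\cos\theta+t'(\theta)\sin\theta\big)\ge0. \tag{13}$$
Finally, $H$ is even and continuous, and $H'(0\pm)=0$. So the inequality holds across $0$. ∎

**Lemma 9.** *Every admissible $b$ satisfies (3). If $b_0\ge0$ and $\Lambda(b_0,T)\le b_T\le b_0+T$, there is a continuous admissible $b$ with $b(0)=b_0$ and $b(T)=b_T$.*

*Proof.* The upper bound in (3) is immediate. For the lower bound, by restriction it suffices to take $t=T$. We may assume $b$ continuous, because replacing $b(0)$ by $b(0+)$ only strengthens the claim.

For $0<\theta<\pi/6$, integration by parts and Lemma 8 give
$$H(\theta)+H(\theta+\tfrac\pi3)=\frac13\int_\theta^{\theta+\pi/3}(H''+9H)(\omega)\sin3(\omega-\theta)\,d\omega\ge0.$$
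Use $t=T$ in the first minimum and $t=0$ in the second. Put
$$r=\frac{\cos(\theta+\pi/3)}{\cos\theta}=\frac{1-\sqrt3\tan\theta}2.$$
Dividing by $\cos^3\theta$, we obtain
$$b(T)+b(0)r^3\ge T(1-3\tan^2\theta)=4Tr(1-r). \tag{14}$$
Here $r$ ranges over $(0,1/2)$. The maximum defining $\Lambda$ is attained in $[0,1/2]$, so the lower bound follows.

We turn to the second assertion. The function $b_0+t$ is admissible and gives $b_T=b_0+T$. This settles the case $b_0=0$, since $\Lambda(0,T)=T$.

Let $b_0>0$. For $0<\alpha<\pi/2$, define $\vartheta_\alpha(t)\in(0,\alpha]$ and $b_\alpha(t)$ by
$$\mu=b_0\sin\alpha\cos^3\alpha,\qquad \cot2\vartheta_\alpha=\cot2\alpha+\frac t{2\mu},\qquad b_\alpha=\frac\mu{\sin\vartheta_\alpha\cos^3\vartheta_\alpha}.$$
Then $b_\alpha(0)=b_0$, $\vartheta_\alpha'=-\tan\vartheta_\alpha/b_\alpha$, and $b_\alpha'=1-3\tan^2\vartheta_\alpha$. So $b_\alpha$ is admissible, with equality in (12).

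As $\alpha\to0$, we have $b_\alpha(T)\to b_0+T$ and $\alpha-\vartheta_\alpha(T)\to0$. As $\alpha\to\pi/2$, both $\mu$ and $\mu\cot2\alpha$ tend to $0$, so $\vartheta_\alpha(T)\to0$. Hence some $\alpha$ satisfies $\alpha-\vartheta_\alpha(T)=\pi/3$.

For this $\alpha$, put $\theta=\vartheta_\alpha(T)$. Equality holds in (13) on $(\theta,\alpha)$, and the minimizers at the two ends are $T$ and $0$. So equality holds in (14), and $b_\alpha(T)=\Lambda(b_0,T)$. Continuity in $\alpha$ gives all intermediate values. ∎

## 6. Proof of Theorem 1(b)

If $b(0)=0$, Lemma 9 forces $b(t)=t$. By Theorem 1(a) and Lemma 9, any small nonzero datum in $C_c^\infty$ then works. From now on assume $m:=\min b>0$.

Write $\lambda=\beta+i\xi=|\lambda|e^{i\theta}$ and
$$\tilde v(\lambda)=\int e^{\lambda x}v(x)\,dx,\qquad G^*(\lambda)=\overline{G(\bar\lambda)}.$$
For $\beta>0$ and $t\ge0$, $U(t)$ acts on these transforms as multiplication by $e^{t\lambda^3}$ (see [9]). We also need an inversion formula.

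**(PW)** Suppose that $G=G^*$ is holomorphic for $\beta>0$, and that $|G|\le C_L\langle\lambda\rangle^{-2}$ on each strip $0<\beta\le L$. Then $G=\tilde v$ for a real $v$ with $\|v\|_{H^1}\le CC_1$ and $e^{\beta x}v\in L^2$ for all $\beta\ge0$.

Indeed, $v=\frac1{2\pi}\int e^{-\lambda x}G(\lambda)\,d\xi$ is independent of $\beta>0$ by Cauchy's theorem. Apply Plancherel's theorem, and let $\beta\to0$ for the $H^1$ bound.

### A subharmonic weight

Put $\Phi=0$ for $\beta\le0$. For $\beta>0$ put
$$\Phi(\lambda)=\min_{0\le t\le T}\big(b(t)\beta^3-t\operatorname{Re}\lambda^3\big)=\beta^3\min\ell_\theta=|\lambda|^3H(\theta).$$
Then $\Phi$ is locally Lipschitz on $\mathbb C$, with $|\nabla\Phi|\le C|\lambda|^2$. For $\beta>0$,
$$|e^{t\lambda^3}|\,e^{\Phi(\lambda)}\le e^{b(t)\beta^3},\quad\text{with equality if }0<t<T\text{ and }\theta=\vartheta(t). \tag{15}$$

The function $\Phi$ is subharmonic on $\mathbb C$. In the right half-plane, $\Delta\Phi=|\lambda|(H''+9H)\ge0$ by Lemma 8. At a nonzero imaginary point, $\Phi$ vanishes and is nonnegative nearby, so the sub-mean inequality holds. The origin is removable because $\Phi$ is continuous.

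**Lemma 10.**

(i) *There is a linear operator $\mathcal C$, commuting with $*$, with the following property. If $|g|\le\langle\lambda\rangle^{-2}e^\Phi$ on $\mathbb C$, then $\mathcal Cg$ is continuous, $\bar\partial\,\mathcal Cg=g$, and $|\mathcal Cg|\le C\langle\lambda\rangle^4e^\Phi$.*

(ii) *There is $F=F^*$, holomorphic for $\beta>0$, with $|F|\le C\langle\lambda\rangle^{-2}e^\Phi$, such that $\langle\lambda\rangle^{15}e^{-\Phi}|F|$ is unbounded on the ray $\theta=\vartheta(t)$ for every rational $t\in(0,T)$.*

*Proof.* (i) Since $\Phi$ is subharmonic, Hörmander's theorem [6, Theorem 4.4.2] gives a solution of $\bar\partial Z=g$ with
$$\int_{\mathbb C}|Z|^2e^{-2\Phi}\langle\lambda\rangle^{-4}\le C\int_{\mathbb C}|g|^2e^{-2\Phi}.$$
Let $\mathcal Cg$ be the solution minimizing the left side. It is linear in $g$, and $\mathcal C$ commutes with $*$ by uniqueness of the minimizer.

On the disc $\mathbb D$ with centre $\lambda$ and radius $\rho=\langle\lambda\rangle^{-2}$, the function $\Phi$ varies by $O(1)$. Subtract the Cauchy transform of $g1_{\mathbb D}$ and use the mean value property. This gives continuity and
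$$|\mathcal Cg(\lambda)|\le C\rho^{-1}\|\mathcal Cg\|_{L^2(\mathbb D)}+C\rho\sup_{\mathbb D}|g|\le C\langle\lambda\rangle^4e^{\Phi(\lambda)}.$$

(ii) For $\nu\in\mathbb C$, let $\chi_\nu$ be a standard cutoff at scale $\langle\nu\rangle^{-2}$, equal to $1$ near $\nu$. The function $g_\nu=e^{\Phi(\nu)}\bar\partial\chi_\nu/(\lambda-\nu)$ satisfies $|g_\nu|\le C\langle\nu\rangle^6\langle\lambda\rangle^{-2}e^\Phi$. Therefore
$$F_\nu=e^{\Phi(\nu)}\chi_\nu-(\lambda-\nu)\,\mathcal Cg_\nu$$
is entire, with $F_\nu(\nu)=e^{\Phi(\nu)}$ and $|F_\nu|\le C\langle\nu\rangle^7\langle\lambda\rangle^5e^\Phi$.

Consider the real Banach space of entire $G=G^*$ with norm $\sup\langle\lambda\rangle^{-5}e^{-\Phi}|G|$. Testing with $(F_\nu+F_\nu^*)/2$ and $(F_\nu-F_\nu^*)/(2i)$ shows that the map
$$G\mapsto\langle\nu\rangle^8e^{-\Phi(\nu)}G(\nu)$$
has norm at least $c\langle\nu\rangle$.

By the uniform boundedness principle, for each ray the $G$ for which these values are unbounded on the ray form a residual set. By Baire's theorem, one $G$ works for all of our countably many rays. Take $F=(1+\lambda)^{-7}G$. ∎

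### Solving the linear equation at the prescribed rate

Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of real functions in $C([0,T];H^1)$ with norms
$$\|u\|_{\mathcal X}=\|u\|_{\mathcal K}+\sup_{t,\ \beta\ge0}e^{-b(t)\beta^3}\|e^{\beta x}u(t)\|,$$
$$\|f\|_{\mathcal Y}=\|f\|_{L^\infty_tH^1}+\|f\|_{L^2_tH^2}+\sup_{t,\ \beta\ge0}e^{-b(t)\beta^3/4}\|e^{\beta x}f(t)\|_{L^1}.$$
In $\mathcal X$ it suffices to check $\beta\ge1$, since $e^{\beta x}\le1+e^x$ for $0\le\beta\le1$. Putting $e^{\beta x/2}$ on each of two factors, and using (W2), we get
$$\Big\|\prod_{j=0}^kv_j\Big\|_{\mathcal Y}\le C\prod_{j=0}^k\|v_j\|_{\mathcal X}. \tag{16}$$

The ordinary Duhamel integral need not decay at the rate $b$. We correct it by a choice of initial data.

**Lemma 11.** *There is a bounded linear map $\kappa:\mathcal Y\to H^1$ such that*
$$\mathcal Gf(t)=U(t)\kappa f-\int_0^tU(t-s)f_x(s)\,ds$$
*defines a bounded map $\mathcal G:\mathcal Y\to\mathcal X$. Moreover, for $\beta\ge1$,*
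$$|\widetilde{\mathcal Gf}(\lambda,t)|\le C\|f\|_{\mathcal Y}\,e^{b(t)\beta^3}\Big(\langle\lambda\rangle^{-15}+\frac{\beta^2}{|\lambda|}e^{-m\beta^3/4}\Big). \tag{17}$$

*Proof.* First choose a smooth even $\tau:(-\pi/2,\pi/2)\to[0,T]$ and an angle $\theta_*\in[\pi/4,\pi/2)$ such that
$$\tau(\theta)=0\ \text{ for }|\theta|\ge\theta_*,\qquad \ell_\theta(\tau(\theta))\le\min\ell_\theta+m/4.$$
This is possible for the following reasons. Locally in $\theta$, a constant satisfies the inequality. Near $\pm\pi/2$ the constant $0$ does, because the continuity of $b$ gives $\min\ell_\theta\to b(0)$. Since $\ell_\theta$ is convex, we can glue these constants by a partition of unity and then symmetrize.

Let $\|f\|_{\mathcal Y}\le1$. For $\beta>0$, the function $\tilde f(\lambda,s)$ is holomorphic in $\lambda$ and jointly continuous, and
$$|\tilde f(\lambda,s)|\le e^{b(s)\beta^3/4}\le e^{(b(s)-m/2)\beta^3}.$$
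Define
$$J(\lambda)=\lambda\int_0^{\tau(\theta)}e^{-s\lambda^3}\tilde f(\lambda,s)\,ds.$$
Then $J=J^*$, and $J$ vanishes for $|\theta|\ge\theta_*$. Also
$$\bar\partial J=\lambda e^{-\tau\lambda^3}\tilde f(\lambda,\tau)\,\bar\partial[\tau(\theta)],\qquad |\bar\partial J|\le Ce^{\Phi-m\beta^3/4}.$$
On the support of $\bar\partial J$ we have $|\lambda|\le C\beta$, so the factor $e^{-m\beta^3/4}$ absorbs every power of $\langle\lambda\rangle$.

Extend $\bar\partial J$ by zero to $\mathbb C$. For $\beta>0$ set
$$Z=(1+\lambda)^{-19}\,\mathcal C\big[(1+\lambda)^{19}\bar\partial J\big].$$
By Lemma 10(i), $|Z|\le C\langle\lambda\rangle^{-15}e^\Phi$, and $Z-J$ is holomorphic and $*$-symmetric. On each strip $0<\beta\le L$ we have $\Phi\le b(0)L^3$, and $J$ is bounded with bounded support. So (PW) defines $\kappa f$ by $\widetilde{\kappa f}=Z-J$, with $\|\kappa f\|_{H^1}\le C$. By (W2), $\|\mathcal Gf\|_{\mathcal K}\le C$.

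For fixed $\beta>0$, $e^{\beta x}f(s)$ is bounded in $L^2$, and $|\lambda e^{(t-s)\lambda^3}|\le C_\beta(t-s)^{-1/2}$ for $s<t$. We may therefore transform the Duhamel integral:
$$\widetilde{\mathcal Gf}(\lambda,t)=e^{t\lambda^3}Z+I,\qquad I=\lambda\int_{\tau(\theta)}^te^{(t-s)\lambda^3}\tilde f(\lambda,s)\,ds.$$
By (15), the first term satisfies (17).

For $s$ between $\tau(\theta)$ and $t$, convexity gives $\ell_\theta(s)\le\ell_\theta(t)+m/4$. Equivalently,
$$|e^{(t-s)\lambda^3}|\,e^{(b(s)-m/2)\beta^3}\le e^{(b(t)-m/4)\beta^3}. \tag{18}$$
When $|\xi|\le2\beta\tan\theta_*$, we have $|\lambda|\le C\beta^2/|\lambda|$, so (18) gives the required bound for $I$.

When $|\xi|>2\beta\tan\theta_*$, we have $\tau(\theta)=0$ and $0\le s\le t$. With $\lambda_*=\beta(1+i\tan\theta_*)$,
$$|e^{(t-s)\lambda^3}|\le|e^{(t-s)\lambda_*^3}|\,e^{-2\beta\xi^2(t-s)}.$$
Apply (18) at $\lambda_*$, where $\tau$ also vanishes, and integrate in $s$. This gives
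$$|I|\le\frac{|\lambda|}{2\beta\xi^2}\,e^{(b(t)-m/4)\beta^3},$$
which completes the proof of (17). Plancherel's theorem and (17) now give $\|\mathcal Gf\|_{\mathcal X}\le C$. ∎

### The nonlinear solution

Let $F$ be as in Lemma 10(ii), and use (PW) to define $v$ by $\tilde v=F$. By (15) and (W2), $U(t)v\in\mathcal X$. By (16) and Lemma 11, for small $\varepsilon>0$ the map
$$u\longmapsto\varepsilon U(t)v+\frac1{k+1}\mathcal G(u^{k+1})$$
is a contraction on a small ball in $\mathcal X$. Its fixed point $u$ is an $H^1$ solution of (1), and
$$\|e^{\beta x}u(t)\|\le Ce^{b(t)\beta^3}\qquad(\beta\ge0). \tag{19}$$
Hence $B(u(t))\le b(t)$.

Let $t\in(0,T)$ be rational. On the ray $\theta=\vartheta(t)$, $|\lambda|$ is comparable to $\beta$. By (17), the transform of the nonlinear term is $O(\langle\lambda\rangle^{-15}e^{b(t)\beta^3})$ there. Lemma 10(ii) and the equality in (15) therefore give a sequence $\lambda\to\infty$ on this ray with
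$$|\tilde u(\lambda,t)|\ge\langle\lambda\rangle^{-15}e^{b(t)\beta^3}.$$
On the other hand,
$$|\tilde u(\lambda,t)|\le\|e^{(\beta+1)x}u(t)\|+\|e^{(\beta-1)x}u(t)\|.$$
So (5) gives $B(u(t))\ge b(t)$.

By Theorem 1(a), $B(u(t))$ is continuous on $(0,T]$, so it equals $b(t)$ on that interval. At $t=0$,
$$b(0)\ge B(u(0))\ge\lim_{t\downarrow0}B(u(t))=b(0).$$
Finally, by (19) and Lemma 4, the translate $u(x+2,t)$ also has the last property stated in the theorem. ∎

## 7. Proofs of Theorems 2 and 3

Theorem 2 follows from Theorem 1 and Lemma 9.

For Theorem 3, put $b_0=4/(27a_0^2)$ and $b_T=4/(27a_T^2)$. Condition (4) says exactly that $b_T<\Lambda(b_0,T)$.

Suppose that $u_1\not\equiv u_2$ satisfy the decay hypotheses. Then $w(0)\ne0$, $b(0)\le b_0$ and $b(T)\le b_T$. Since $\Lambda$ is nonincreasing in its first argument, Theorem 2 gives
$$\Lambda(b_0,T)\le\Lambda(b(0),T)\le b(T)\le b_T.$$
So (4) fails.

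Conversely, suppose that (4) fails. Lemma 9 gives a continuous admissible $b$ with $b(0)=b_0>0$ and $b(T)=\Lambda(b_0,T)\le b_T$. Let $u_1$ be the solution from Theorem 1(b), chosen with the endpoint integrability stated there, and let $u_2=0$. These solutions are distinct and satisfy both decay hypotheses.

It remains to compute the minimum in (4) when $a_0=a_T$. With $y=r+1/r>2$,
$$\Big(\frac{1+r^3}{r(1-r)}\Big)^2=\frac{(y-1)^2(y+2)}{y-2}.$$
The right side tends to infinity at both ends of $(2,\infty)$. Its only critical point there solves $y^2-2y-2=0$. At $y=1+\sqrt3$ its value is $9+6\sqrt3$. The weight in [8, Theorem B] corresponds to $c_0=2a$ and $T=1$, which gives the stated constant.

We finally check that the counterexample can be taken in the smaller class of that theorem. Apply Section 6 with $\mathcal K$ replaced by the space of $u$ with $\partial_x^ju\in\mathcal K$ for $j\le3$. Correspondingly, replace $L^2_tH^2$ by $L^2_tH^5$ in $\mathcal Y$, and $F$ by $(1+\lambda)^{-3}F$. Estimate (16) persists by Leibniz's rule, and $\kappa$ maps into $H^4$ because $|Z|\le C\langle\lambda\rangle^{-15}$ on strips. So the contraction gives an $H^4$ solution satisfying (19). It is nonzero, since $0$ is not a fixed point.

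To obtain $xu(0)\in L^2$, note that $F$ is a rational multiple of an entire function bounded by $C\langle\lambda\rangle^5e^\Phi$. Since $\Phi$ is bounded above on $|\beta|\le2$, Cauchy's estimate gives $|F'|\le C\langle\lambda\rangle^{-2}$ for $0<\beta\le1$. The same argument applies to $Z-J$ for large $|\xi|$, where $J=0$ and $Z$ extends holomorphically across the imaginary axis.

For bounded $\xi$, the function $J$ is Lipschitz. The function $\bar\partial J$, extended by zero, is a bounded function with gradient $O(|\lambda|^{-1})$ in the radial direction, supported in $|\theta|\le\theta_*$. Differentiating its Cauchy transform, and using $|\lambda-\nu|\ge c(|\xi|+|\nu|)$ for $\lambda=i\xi$ and $\nu$ in that sector, gives $|\partial_\xi Z(i\xi)|\le C(1+|\log|\xi||)$. Thus the boundary value $\tilde u(i\xi,0)$ lies in $H^1(d\xi)$, that is, $xu(0)\in L^2$. The class $H^4\cap L^2(x^2dx)$ is preserved by the flow [9] and by translation. ∎
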